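# One Baire argument for the sensitivity of transitive compact systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Khilko, Kolyada and Zhang proved that a transitive compact system is Li–Yorke sensitive, that it is multi-sensitive if it is not proximal, and that it is weakly mixing if its minimal points are dense. We derive all three statements, in a few lines each, from one observation: for every $x$ and generic $y$, the $\omega$-limit set of $(x,y)$ contains a whole fibre $\{z\}\times X$. The proof uses only compactness and Baire's theorem.

## 1. Introduction

### Definitions

As in [4], $(X,d)$ is a nonempty compact metric space without isolated points, and $T\colon X\to X$ is a continuous surjection. "Opene" means open and nonempty. Put
$$N(U,V)=\{n\ge0: T^nU\cap V\ne\varnothing\},\qquad S(U,\delta)=\{n\ge 0:\operatorname{diam}T^nU>\delta\}.$$
The system is *transitive* if $N(U,V)\neq\varnothing$ for all opene $U,V$, and *weakly mixing* if $T\times T$ is transitive. It is *transitive compact* if for every $x\in X$ there is $z\in X$ such that
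$$\{n\ge0: T^nx\in G\}\cap N(U,V)\neq\varnothing\quad\text{for all open }G\ni z\text{ and all opene }U,V.\tag{TC}$$
Such a system is clearly transitive.

A set $A$ is *invariant* if $TA\subset A$. A point is *minimal* if it lies in a minimal nonempty closed invariant set. An *M-system* is a transitive system with dense minimal points. A pair $(x,y)$ is *proximal* if $\liminf_n d(T^nx,T^ny)=0$, and the system is *proximal* if all pairs are. A set of integers is *thick* if it contains arbitrarily long intervals.

Each of the following properties requires the existence of one constant $\delta>0$.

- *Li–Yorke sensitivity:* every neighbourhood of every point $x$ contains a point $y$ such that $(x,y)$ is proximal and $\limsup_n d(T^nx,T^ny)>\delta$.
- *Thick sensitivity:* $S(U,\delta)$ is thick for every opene $U$.
- *Multi-sensitivity:* $\bigcap_{i=1}^kS(U_i,\delta)\ne\varnothing$ for all $k$ and all opene $U_1,\dots,U_k$.

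### The theorem

**Theorem 1** (Huang–Khilko–Kolyada–Zhang [4, Theorems 4.5 and 4.7, Corollary 3.10]). *Let $(X,T)$ be transitive compact.*

*(a) It is Li–Yorke sensitive.*

*(b) If it is not proximal, it is thickly sensitive and multi-sensitive.*

*(c) If it is an M-system, it is weakly mixing.*

### Earlier proofs

Akin and Kolyada [2] observed (TC) in weakly mixing systems and proved (a) for them. The simplest proof of Theorem 1 that I know of is the original one in [4], which treats the three parts separately.

For (a), it first proves sensitivity. It then uses the density of proximal cells, whose proof is left to an adaptation of [2, Theorem 3.8], and combines the two facts by [2, Theorem 3.6].

For (b), it uses two lemmas on the points $z$ in (TC), the existence of minimal sets, the fixed-point characterization of proximal systems, and an inductive construction of nested open sets. This gives thick sensitivity. Multi-sensitivity then follows from [6, Proposition 3.2].

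For (c), it uses one of those lemmas and a characterization of weak mixing that rests on Petersen's criterion [7].

### What is new

We replace these three arguments by one lemma, in which Baire's theorem is applied directly to the definition (TC). Section 2 is the entire proof and invokes none of the results just listed. Proximality and separation are no longer established separately: both are read off from one limit set. In (b), minimal sets and the structure of proximal systems are replaced by asking whether two closed sets meet. The same argument shows that Li–Yorke sensitivity holds with every sensitivity constant.

Several ideas are borrowed. The Baire argument is that of Birkhoff's transitivity theorem, run along the visits of $x$ to a neighbourhood of $z$. The use of (TC) to produce proximal pairs comes from [2]. The product of $X$ with a subsystem was used as a source of chaos in [1], and the sequel [5] connects dynamical compactness with transitivity of products. Pulling several open sets back to a point with dense orbit is the device of [6, Proposition 3.2].

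Sections 3 and 4 are not needed for Theorem 1. Section 3 proves the two other implications announced in the abstract of [4]. Section 4 shows that the hypothesis in (b) cannot be dropped.

## 2. Proof of Theorem 1

Write $\omega(x)$ and $\omega(x,y)$ for the sets of subsequential limits of $T^nx$ and of $(T^nx,T^ny)$. By compactness and continuity, $\omega(x,y)$ is nonempty, closed and $T\times T$-invariant, and its two projections are $\omega(x)$ and $\omega(y)$. It meets the diagonal exactly when $(x,y)$ is proximal.

**Lemma.** *Let $(X,T)$ be transitive compact and let $x\in X$. There are a nonempty closed invariant set $K_x$ and a dense $G_\delta$ set $R_x$ such that*
$$K_x\times X\subset\omega(x,y)\qquad\text{for all }y\in R_x.\tag{$*$}$$

*Proof.* Take $z$ as in (TC), and fix a countable base of opene sets. For basic sets $G\ni z$ and $V$, the set
$$\{y:\text{the orbit of }(x,y)\text{ meets }G\times V\}=\bigcup_{n:\;T^nx\in G}T^{-n}V$$
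is open, and (TC) says that it is dense. By Baire's theorem, the intersection $R_x$ of these sets is a dense $G_\delta$.

For $y\in R_x$, the orbit closure of $(x,y)$ contains $\{z\}\times X$. This fibre has no isolated points, so its points are accumulation points of the orbit and lie in $\omega(x,y)$. Since $\omega(x,y)$ is closed and invariant and $TX=X$, we obtain $(*)$ with $K_x$ the orbit closure of $z$. ∎

**Proof of (a).** Given $x$, choose $z\in K_x$ and $w\in X$ with $d(z,w)\ge\frac12\operatorname{diam}X$. For every $y$ in the dense set $R_x$, both $(z,z)$ and $(z,w)$ lie in $\omega(x,y)$. Hence
$$\liminf_n d(T^nx,T^ny)=0,\qquad \limsup_n d(T^nx,T^ny)\ge\tfrac12\operatorname{diam}X.$$
Any positive $\delta<\frac12\operatorname{diam}X$ therefore works. ∎

**Proof of (b).** Any $y$ as in $(*)$ has $\omega(y)=X$, so dense orbits exist. Fix a point $x$ with dense orbit and a non-proximal pair $(a,b)$.

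If $\omega(a)$ meets $K_x$, let $C=\omega(a,b)$. Otherwise let $C=K_x\times\omega(a)$. In both cases $C$ is compact and invariant, misses the diagonal, and contains a point $(p,q)$ of $K_x\times X$. So there is $\delta>0$ with
$$d(T^jp,T^jq)>\delta\qquad\text{for all }j\ge0.$$

Now let $U_1,\dots,U_k$ be opene and let $L\ge0$. Choose $m_i$ with $T^{m_i}x\in U_i$, and then choose $y\in R_x\cap\bigcap_iT^{-m_i}U_i$. By $(*)$ we have $(p,q)\in\omega(x,y)$, so by continuity there is $n$ with
$$d(T^{n+j}x,T^{n+j}y)>\delta\qquad\text{for }0\le j\le L+\max_i m_i.$$
For each $i$, the points $T^{m_i}x,T^{m_i}y\in U_i$ show that $n,\dots,n+L\in S(U_i,\delta)$. Thus $\bigcap_iS(U_i,\delta)$ is thick, which proves both assertions. ∎

**Proof of (c).** Let $U_1,U_2,V_1,V_2$ be opene. By transitivity and the density of minimal points, some $U_1\cap T^{-m}V_1$ contains a minimal point $x$. Choose $y\in R_x\cap U_2$. By $(*)$, $K_x\subset\omega(x)$, so $K_x$ is the whole minimal set containing $x$. In particular $T^mx\in K_x\cap V_1$. By $(*)$ again, the orbit of $(x,y)\in U_1\times U_2$ enters $V_1\times V_2$. ∎

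**Remark (the best constant).** Call $\delta>0$ a *sensitivity constant* if every neighbourhood of every point $z$ contains a point $w$ with $d(T^nz,T^nw)>\delta$ for some $n\geq 0$. If we take $z\in K_x$, the pair $(T^nz,T^nw)$ lies in $K_x\times X$. Using this pair in the proof of (a) shows that every sensitivity constant is a constant of Li–Yorke sensitivity. The converse is trivial. This contains the equality $\mathbb L_r=\overline{\mathbb L}_r$ of Lyapunov numbers in [4, Proposition 4.6].

## 3. The companion results on multi-sensitivity

A set of nonnegative integers is *syndetic* if it meets every sufficiently long interval of nonnegative integers. It is *thickly syndetic* if, for each $L$, the starting points of the intervals of length $L$ that it contains form a syndetic set. *Thickly syndetic sensitivity* means that, for some $\delta>0$, the set $S(U,\delta)$ is thickly syndetic for every opene $U$.

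The next theorem is proved for M-systems in [4, Theorem 4.2], using minimal points of the powers $X^k$. Our proof uses no product systems and needs a weaker hypothesis. The equivalence of thick sensitivity and multi-sensitivity is [6, Proposition 3.2], and we repeat its short proof.

**Theorem 2.** *Suppose that $(X,T)$ is transitive and that $N(W,W)$ is syndetic for every opene $W$. Then thick sensitivity, multi-sensitivity and thickly syndetic sensitivity are equivalent. In particular, they are equivalent for M-systems.*

*Proof.* In an M-system, every opene $W$ contains a minimal point. Finitely many sets $T^{-i}W$ cover its minimal set, so this point returns to $W$ syndetically. Thus M-systems satisfy the hypothesis.

Fix a point $x$ with dense orbit. One exists by Baire's theorem, applied to the dense open sets $\bigcup_nT^{-n}V$ with $V$ in a countable base.

*Thick implies thickly syndetic.* Let $I\subset S(U,\delta)$ be a finite interval. For each $j\in I$, the density of the orbit gives $a_j,b_j\ge0$ with
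$$T^{a_j}x,\ T^{b_j}x\in U,\qquad d(T^{j+a_j}x,T^{j+b_j}x)>\delta.$$
These finitely many conditions remain true when $x$ is replaced by any point of some open $W\ni x$. Let $m\in N(W,W)$, say $v,T^mv\in W$. The first condition for $v$ and the second for $T^mv$ give $m+j\in S(U,\delta)$. Hence
$$N(W,W)+I\subset S(U,\delta).$$
Since $I$ can be arbitrarily long, $S(U,\delta)$ is thickly syndetic. The converse implication is trivial.

*Thick implies multi.* Given opene $U_1,\dots,U_k$, choose $m_i$ with $T^{m_i}x\in U_i$ and put $U=\bigcap_iT^{-m_i}U_i$. By thickness there is $n\ge0$ with $n+m_i\in S(U,\delta)$ for all $i$. Then $n\in\bigcap_iS(U_i,\delta)$.

*Multi implies thick, in any system.* Given an opene $U$ and $L\ge0$, take an opene $W$ with $\operatorname{diam}T^jW\le\delta$ for $0\le j\le L$. Choose
$$n\in S(W,\delta)\cap\bigcap_{i=0}^LS(T^{-i}U,\delta).$$
Then $n>L$ and $n-L,\dots,n\in S(U,\delta)$. ∎

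For the last result we keep the doubling argument of [4] and remove only its appeal to Lyapunov numbers. Given $0=n_0<n_1<\cdots$, let $s_k(\varepsilon)$ be the largest size of a set any two of whose points are more than $\varepsilon$ apart at one of the times $n_0,\dots,n_{k-1}$. The *topological sequence entropy* along $(n_k)$ is $\sup_{\varepsilon>0}\limsup_k\frac1k\log s_k(\varepsilon)$.

**Proposition 3** ([4, Proposition 6.1]). *A multi-sensitive system has topological sequence entropy at least $\log2$ along some sequence.*

*Proof.* Start with one point and $n_0=0$. Suppose we have $2^k$ points, any two of which are more than $\delta$ apart at one of the times $n_0,\dots,n_k$. Surround them by open sets so small that these separations persist and that the images of each set up to time $n_k$ have diameter at most $\delta$.

Multi-sensitivity gives one time $n_{k+1}$, necessarily greater than $n_k$, and two points in each set that are more than $\delta$ apart at that time. These $2^{k+1}$ points continue the induction. Hence $s_{k+1}(\delta)\ge2^k$ for all $k$. ∎

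## 4. Non-proximality is needed in Theorem 1(b)

**Proposition 4.** *There is a transitive compact system that is neither thickly sensitive nor multi-sensitive.*

*Proof.* Let $A$ be the set of nonnegative integers whose base-4 digits are all $0$ or $1$. Let $u$ be its indicator sequence, and let $X$ be the orbit closure of $u$ under the one-sided shift $T$. For $a\in4^kA$, the sequences $T^au$ and $u$ agree in their first $4^k$ places, so $u$ is recurrent. It is not eventually periodic, because $A$ is infinite and has density zero. Hence $TX=X$ and $X$ has no isolated points.

Modulo $4^m$, the set $A$ has $2^m$ residues and $A-A$ has at most $3^m$. In particular, every $x\in X$ has at most $2^m$ ones in any window of length $4^m$.

*Transitive compactness.* Given opene $U,V$, choose $s\le t$ with $T^su\in U$ and $T^tu\in V$. Fix $k$ so large that $T^{s+a}u\in U$ and $T^{t+a}u\in V$ for all $a\in4^kA$. Then $N(U,V)$ contains $t-s+4^kc$ for every nonnegative $c\in A-A$.

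The $3^r$ sums $\sum_{0\le j<r}\varepsilon_j4^j$ with $\varepsilon_j\in\{-1,0,1\}$ are distinct elements of $A-A$. They have absolute value less than $4^r/3$, and at least half of them are nonnegative. Taking $r=m-k$, we get for all large $m$
$$|N(U,V)\cap[0,4^m)|\ge\tfrac12\,3^{m-k}.$$
On the other hand, for $x\in X$ and $L\ge1$, at most $L2^m$ integers $n\in[0,4^m)$ have a one among $x_n,\dots,x_{n+L-1}$. Taking $m$ large, we find $n\in N(U,V)$ such that $T^nx$ begins with $L$ zeros. This is (TC) with $z=0^\infty$.

*Failure of both sensitivities.* Given $\delta>0$, choose $L$ so that sequences agreeing in their first $L$ places are within $\delta$. Let $U=\{x\in X:x_0=1\}$. If $n\in S(U,\delta)$, then some $x\in U$ has $x_{n+i}=1$ with $0\le i<L$, so $n+i\in A-A$. Thus $S(U,\delta)$ has at most $L3^m$ residues modulo $4^m$. For large $m$ it misses a residue class, so it is not thick. By the last step in the proof of Theorem 2, the system is not multi-sensitive either. ∎
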